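\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\calclayout
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{conjecture}{Conjecture}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\msc}{\mathrm{mscal}}
\newcommand{\UW}{\mathrm{UW}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\ }

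\begin{document}

\title[Width and macroscopic scalar curvature on a fixed manifold]{Urysohn width and macroscopic scalar curvature on a fixed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Sen disproved the macroscopic version of Gromov's Urysohn width conjecture in dimensions $d\geq 4$, using a sequence of circle bundles of varying topology. We show that it already fails on the sphere $S^d$. More generally, on every closed manifold of dimension $d\geq4$, the codimension two width can be made arbitrarily large with an arbitrarily small loss in the lower bound on macroscopic scalar curvature. This range of dimensions is optimal. We also treat the companion conjecture of Alpert, Balitskiy and Guth on locally acyclic manifolds. It fails on $S^d$ for $d\geq5$, whereas on an orientable $4$-manifold its hypotheses bound the $2$-width by $C(1+b_2)^{1/3}$, and this exponent is sharp.
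\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\begin{definition}[Urysohn width]
The \emph{Urysohn $k$-width} $\UW_k(X)$ of a compact metric space $X$ is the infimum of $\sup_{p}\diam f^{-1}(p)$ over all continuous maps $f$ from $X$ to simplicial complexes of dimension at most $k$.
\end{definition}

Gromov \cite{Gro88} conjectured that a complete $d$-manifold of scalar curvature at least $1$ has $\UW_{d-2}$ bounded in terms of $d$. This is known for $d\leq3$, and a proof for $d\geq4$ is announced in the preprint \cite{OAI26}. Scalar curvature compares infinitesimal balls with Euclidean ones, and one may ask what remains true when the comparison is made at a definite scale \cite{Gut10}. Guth \cite{Gut17} proved that if all unit balls have small volume, then $\UW_{d-1}\leq1$. Products with a short circle show that $\UW_{d-2}$ cannot be bounded in this way. Alpert, Balitskiy and Guth \cite{ABG24} proposed two ways to exclude such examples. The first is to unwrap short loops locally.

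Throughout, closed manifolds are smooth and connected, metric balls are open, and $b_i$ denotes the $i$th rational Betti number.

\begin{definition}[Macroscopic scalar curvature]
Let $M^d$ be a closed Riemannian manifold, $x\in M$, and $0<r\leq R$. Let $V(x;r,R)$ be the volume of the $r$-ball about a lift of $x$ in the universal cover of $B_R(x)$. Write $V^d_r(\sigma)$ for the volume of an $r$-ball in the simply connected $d$-dimensional space form of scalar curvature $\sigma$, which is a strictly decreasing function of $\sigma$. Then $\msc(x;r)$ is the number $\sigma$ with $V(x;r,2r)=V^d_r(\sigma)$, and $\msc(x):=\msc(x;1)$.
\end{definition}

\begin{conjecture}[{\cite[Conjecture 9]{ABG24}, in the form of \cite[Conjecture 2]{KS26}}]\label{conj-cover}
There are $\sigma_d,C_d>0$ such that $\UW_{d-2}(M)\leq C_d$ for every closed Riemannian $d$-manifold with $\msc\geq\sigma_d$.
\end{conjecture}

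The second way is to require short loops to bound. We call $M$ \emph{locally acyclic} if $H_1(B_1(x);\ZZ)\to H_1(B_2(x);\ZZ)$ is zero for all $x\in M$.

\begin{conjecture}[{\cite[Conjecture 3]{ABG24}}]\label{conj-acyclic}
There are $v_d,R_d,C_d>0$ such that $\UW_{d-2}(M)\leq C_d$ for every closed, locally acyclic Riemannian $d$-manifold whose $R_d$-balls have volume at most $v_d$.
\end{conjecture}

Kumar and Sen \cite{KS26} disproved Conjecture \ref{conj-cover} for $d\geq4$. For each $\sigma$ and $n$ they construct a circle bundle $E_n$ with $\msc\geq\sigma$ and $\UW_{d-2}(E_n)\gtrsim n$. The bases are larger and larger covers of an enlargeable manifold, so $E_n$ has infinite fundamental group and changes with $n$. Their theorem leaves open whether the conjecture holds with a constant depending on the topology of $M$, and in particular whether it holds on $S^d$. A bound of this kind is what \cite{ABG24} obtains for Conjecture \ref{conj-acyclic} in dimension three. In this article we answer the question for Conjecture \ref{conj-cover} on every closed manifold of dimension at least three.

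\subsection{Main results}

Our first theorem gives counterexamples on spheres.

\begin{theorema}\label{thm-sphere}
Let $d\geq4$ and $n,\eps>0$. There is a Riemannian metric on $S^d$ with $\UW_{d-2}\geq n$ and diameter at most $7n$, such that
\[
V(x;r,R)\leq\eps\qquad\text{for all } x\in S^d,\ r>0 \text{ and } R\geq r+\eps .
\]
If $d\geq5$, we can also arrange that, for all $x$ and $r$, every loop in $B_r(x)$ is contractible in $B_{r+\eps}(x)$.
\end{theorema}

Given $\sigma$ and $r_0>0$, these metrics satisfy $\msc(x;r)\geq\sigma$ at all scales $r\geq r_0$ once $\eps$ is small. So Conjecture \ref{conj-cover} cannot be rescued by imposing it on a range of scales bounded away from zero, or by replacing the ratio $2$ of the radii by any other ratio greater than $1$. The last assertion disproves Conjecture \ref{conj-acyclic} on $S^d$ for $d\geq5$.

The failure of Conjecture \ref{conj-cover} extends from spheres to all manifolds.

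\begin{theorema}\label{thm-every}
Let $M$ be a closed manifold of dimension $d\geq4$ which carries a metric with $\msc\geq\sigma$. Then for every $\sigma'<\sigma$ and $n>0$, the same manifold carries a metric with $\msc\geq\sigma'$ and $\UW_{d-2}\geq n$.
\end{theorema}

For instance, if $\pi_1(M)$ is finite, then the hypothesis holds for every $\sigma$, as one sees by scaling down any metric. The restriction $d\geq4$ cannot be removed.

\begin{theorema}\label{thm-three}
There are universal constants $\sigma_3,C>0$ such that every closed Riemannian $3$-manifold with $\msc\geq\sigma_3$ satisfies
\[
\UW_1(M)\leq C\,(1+b_1(M))^{1/2}.
\]
\end{theorema}

Together, Theorems \ref{thm-every} and \ref{thm-three} give the following dichotomy.

\begin{corollary}
Let $M$ be a closed manifold of dimension $d\geq3$, and let $\sigma\geq\sigma_3$. Suppose the set of metrics on $M$ with $\inf\msc>\sigma$ is nonempty. Then $\UW_{d-2}$ is bounded on this set if and only if $d=3$.
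\end{corollary}

For Conjecture \ref{conj-acyclic} the threshold is one dimension higher. In particular, the last assertion of Theorem \ref{thm-sphere} is false for $d=4$.

\begin{theorema}\label{thm-four}
There are universal constants $v_4,C>0$ with the following properties.
\begin{enumerate}
\item If $M$ is a closed, orientable, locally acyclic Riemannian $4$-manifold whose unit balls have volume at most $v_4$, then
\[
\UW_2(M)\leq C\,(1+b_2(M))^{1/3}.
\]
\item For every $n\geq1$ there is a closed simply connected $4$-manifold with $b_2\leq Cn^3$ which carries locally acyclic metrics with $\UW_2\geq n$ and arbitrarily small volume.
\end{enumerate}
\end{theorema}

Part (2) shows that the exponent $1/3$ is sharp, and it disproves Conjecture \ref{conj-acyclic} in dimension four. We make no claim of sharpness for the exponent in Theorem \ref{thm-three}.

The examples come from a topological criterion (Proposition \ref{prop-metric}), which turns a continuous map with locally torsion fibers into a metric of large macroscopic scalar curvature. We apply it to two families of maps.

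\medskip\noindent\textbf{Construction 1.}
The iterated suspension $S^d\to S^{d-1}$ of the Hopf map is the orbit map of a circle action with fixed set $S^{d-4}$. For $d\geq5$ this set is infinite, so a diffeomorphism of the target makes its image as dense as we wish. Every orbit then contracts to a nearby fixed point. In dimension four the fixed points are isolated, and their number is the Euler characteristic.

\medskip\noindent\textbf{Construction 2.}
The sphere $S^4$ maps onto the cone over $\RP^2$, and the fiber over the vertex is a Veronese surface. The nearby circle fibers have order at most two in a neighborhood of this surface. A connected sum of many copies of this map is still defined on $S^4$, and it has as many vertices as we wish. The width is detected by a non-orientable surface.

\subsection{Comparison with previous work}

The closest work is \cite{KS26}. Construction 1 takes two ideas from that paper: killing a circle fiber inside a nearby Hopf fibration, and detecting width by the stable Hopf class. We replace their ruling spheres, which create homology, by fixed points. In dimension four the resulting circle actions are those familiar from the Gibbons--Hawking ansatz \cite{GH78}. Theorem \ref{thm-four} shows that the locally simply connected examples obtained in this way cannot exist on $S^4$, which is why Construction 2 uses torsion. The decomposition of $S^4$ used there is classical \cite{Mas74}. The use of many cross-caps was suggested by Pontryagin surfaces and by Berdnikov's example at the end of \cite{ABG24}.

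Ferry and Okun \cite{FO95} showed that maps with connected fibers give rise to Gromov--Hausdorff convergence. Proposition \ref{prop-metric} is a version of their result with control of volumes in local universal covers.

For locally acyclic orientable $3$-manifolds with balls of small volume, \cite{ABG24} bounds $\UW_1$ linearly in $b_1$, and notes that its method does not reach the hypothesis of Conjecture \ref{conj-cover}. Theorem \ref{thm-three} combines the geodesic triangles of \cite{BB21,ABG24} with a width estimate in an infinite cyclic cover. Isley \cite{Isl26} extended the theorem of \cite{ABG24} to higher dimensions by assuming that all small cycles of dimensions $1,\dots,d-2$ bound nearby. Theorem \ref{thm-four} assumes this only for loops. Its proof is a controlled form of the classical relation between Whitehead's quadratic functor and the intersection form \cite{Whi50,HK88}.

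\subsection{Organization}

Section \ref{sec-width} collects general estimates for width. Section \ref{sec-collapse} produces metrics from collapsing maps, and Section \ref{sec-construct} constructs such maps. Section \ref{sec-low} proves Theorem \ref{thm-three} and Theorem \ref{thm-four}(1). Section \ref{sec-main}, which does not depend on Section \ref{sec-low}, proves Theorems \ref{thm-sphere}, \ref{thm-every} and \ref{thm-four}(2).

\section{Fiber contraction and Hausdorff content}\label{sec-width}

For a compact metric space $X$, the inequality $\UW_k(X)<w$ holds if and only if $X$ has a finite open cover of multiplicity at most $k+1$ by sets of diameter less than $w$. We use this standard fact freely. Our lower bounds rest on a linear form of the fiber contraction argument \cite{Gro88}.

\begin{lemma}\label{lem-contract}
Let $X$ be compact with $\UW_k(X)<w$. Let $\Phi$ be a continuous map from $X$ to a normed space such that $\|\Phi(x)-\Phi(x')\|\leq a$ whenever $\dist(x,x')<w$. Then there is a continuous map $\Phi'$ with $\|\Phi'-\Phi\|\leq a$ whose image lies in finitely many affine simplices of dimension at most $k$.
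\end{lemma}

\begin{proof}
Take a cover $\{U_i\}$ as above, a subordinate partition of unity $\{\beta_i\}$, and points $x_i\in U_i$. Put $\Phi'=\sum_i\beta_i\Phi(x_i)$.
\end{proof}

The Hausdorff content $\HC_m$ of a set is the infimum of $\sum r_i^m$ over its covers by balls of radii $r_i$. For measurable subsets of a Riemannian $m$-manifold, it is at most a dimensional constant times the volume. We need the following extension of Guth's theorem.

\begin{theorem}[\cite{LLNR22,Pap20}]\label{thm-content}
For each $m\geq1$ there is $\eps_m>0$ such that, if $X$ is a compact metric space in which every ball of radius $R$ has $\HC_m<\eps_mR^m$, then $\UW_{m-1}(X)\leq R$. In particular, $\UW_{m-1}(X)\leq(\HC_m(X)/\eps_m)^{1/m}$.
\end{theorem}

For a closed Riemannian manifold $M$, let $\iota:M\to L^\infty(M)$ be the distance-preserving embedding $x\mapsto\dist(x,\cdot)$.

\begin{corollary}\label{cor-exceptional}
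Let $G:M\to L^\infty(M)$ be continuous with $\|G-\iota\|\leq R$. Suppose $G$ maps the complement of $N$ balls of radius $R$ into finitely many affine simplices of dimension at most $k$. Then $\UW_k(M)\leq C_kR(1+N)^{1/(k+1)}$, where $C_k$ depends only on $k$.
\end{corollary}

\begin{proof}
The simplices have zero $(k+1)$-content, so $\HC_{k+1}(G(M))\leq N(3R)^{k+1}$. Also $\UW_k(M)\leq\UW_k(G(M))+2R$. Now apply Theorem \ref{thm-content} to $G(M)$.
\end{proof}

\section{Collapsing maps and macroscopic scalar curvature}\label{sec-collapse}

Let $m(x,z;r,R)$ be the number of homotopy classes in $B_R(x)$, with fixed endpoints, of paths from $x$ to $z$ of length less than $r$. By the description of the universal cover in terms of paths,
\begin{equation}\label{eq-count}
V(x;r,R)=\int_M m(x,z;r,R)\,d\vol(z).
\end{equation}
We will make the total volume tend to zero while keeping $m$ bounded.

In this section, $Y$ is either the closed unit ball $D^{d-1}\subset\RR^{d-1}$ or the unit sphere $S^{d-1}\subset\RR^d$, with its intrinsic metric.

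\begin{definition}\label{def-collapse}
Let $M^d$ be a closed manifold and $\rho>0$. A continuous surjection $\phi:M\to Y$ with connected fibers is a \emph{$\rho$-collapse} if it factors continuously as
\[
M\xrightarrow{\ \psi\ }K\xrightarrow{\ q\ }Y,
\]
where $K$ is a compact polyhedron of dimension $d-1$ and the following holds. Each $k\in K$ has an open neighborhood $O\subset q^{-1}B_\rho(q(k))$ such that $\psi^{-1}O$ is connected and
\[
\pi_1(\psi^{-1}O)\longrightarrow\pi_1\big(\phi^{-1}B_\rho(q(k))\big)
\]
has finite image.
\end{definition}

Recall that under a continuous surjection of compact metric spaces with connected fibers, preimages of connected sets are connected.

\begin{prop}\label{prop-metric}
Let $M$ be a closed simply connected manifold of dimension $d\geq3$, and let $\phi:M\to Y$ be a $\rho$-collapse. For every $0<\eps<\min(\rho,1/4)$ there is a Riemannian metric $g$ on $M$ such that
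\begin{enumerate}
\item $|\dist_g(x,x')-\dist_Y(\phi(x),\phi(x'))|\leq\eps$ for all $x,x'\in M$;
\item $V(x;r,R)\leq\eps$ for all $x\in M$, $r>0$ and $R\geq r+3\rho$. In particular, $\vol(M,g)\leq\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
We choose small parameters $\eta,\delta,\tau\in(0,1)$, in this order. The constants in $O(\cdot)$ are absolute, whereas $C_1,C_2,C_3$ may depend on every choice except that of $\tau$. If $Y$ is a sphere, let $\Pi$ be the radial projection onto it. If $Y$ is a ball, let $\Pi$ be the identity, and regard the metric $g_Y$ as defined on all of $\RR^{d-1}$.

\step{1}{A cover.}
The neighborhoods in Definition \ref{def-collapse} have a finite open refinement of multiplicity at most $d$ whose members have $q$-images of diameter less than $\eta$. Pull it back to $M$, pass to connected components, and take a finite subcover $\{U_i\}$. This cover has multiplicity at most $d$, and $\diam\phi(U_i)<\eta$. Each $U_i$ lies in the preimage $W_i$ of a $\rho$-ball, in such a way that the image of $\pi_1(U_i)\to\pi_1(W_i)$ is finite. Let $m_0$ bound the orders of these images.

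Choose a smooth subordinate partition of unity $\{\beta_i\}$, points $y_i\in\phi(U_i)$, and any Riemannian metric $g_0$ on $M$. Set
\[
\phi_0=\Pi\Big(\sum_i\beta_iy_i\Big),\qquad G=\phi_0^*g_Y+\sum_i d\beta_i^2+g_0 .
\]
The map $\phi_0$ is smooth and $O(\eta)$-close to $\phi$. At each point, at most $d$ of the differentials $d\beta_i$ are nonzero, and their sum is zero. Hence, for every $\delta$, the tensor
\[
h=\phi_0^*g_Y+\delta^2\sum_i d\beta_i^2
\]
has rank at most $d-1$ everywhere.

\step{2}{The metric.}
Let $\{x_a\}$ be a finite $\eta$-dense set in $(M,G)$. For $a\neq b$, let $c_{ab}:[-1,1]\to Y$ be a minimizing geodesic from $\phi(x_a)$ to $\phi(x_b)$. Preimages of balls under $\phi$ are open and connected. Subdividing $c_{ab}$, we therefore find a path $\gamma_{ab}$ from $x_a$ to $x_b$ such that $\phi_0\circ\gamma_{ab}$ is uniformly $O(\eta)$-close to $c_{ab}$. Since $d\geq3$, a small perturbation makes these paths pairwise disjoint smooth embedded arcs, and moves their endpoints by less than $\eta$ in the metric $G$. Choose $\delta$ so that each arc has length less than $\eta$ with respect to $\delta^2\sum d\beta_i^2$.

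Choose a smooth vector-valued function $w$ on $M$ with $|w|=O(\eta)$ and $(\phi_0+w)\circ\gamma_{ab}=c_{ab}$ for all $a\neq b$. Choose disjoint charts $(t,s)\in\RR\times\RR^{d-1}$ around the arcs in which $\gamma_{ab}(t)=(t,0)$. Let $\chi$ be a smooth nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define $\chi_\tau=\chi(t^2+|s|^2/\tau^2)$ in the charts, and $\chi_\tau=0$ elsewhere. As $\tau\to0$, the support of $\chi_\tau$ shrinks to a finite union $A$ of compact arcs. Put
\[
\phi_\tau=\Pi(\phi_0+\chi_\tau w),\qquad g=\phi_\tau^*g_Y+\delta^2\sum_i d\beta_i^2+\tau^2g_0 .
\]
Outside the support of $\chi_\tau$ we have $g=h+\tau^2g_0\leq G$. Everywhere, the product rule gives
\begin{equation}\label{eq-upper}
g\leq C_1G+O(\eta^2)\,d\chi_\tau^2 .
\end{equation}

\step{3}{Distances.}
We first claim that $\dist_g\leq\dist_G+O(\eta)$ for small $\tau$. The function $t^2+|s|^2/\tau^2$ is convex, so $\chi_\tau$ has total variation at most $2$ along any straight segment in a chart. By \eqref{eq-upper}, every point of $M$ thus has a neighborhood, independent of $\tau$, of $G$-diameter less than $\eta$ and of $g$-diameter $O(\eta)$. Cover $M$ by finitely many of these, and choose a point outside $A$ in each. Since $d\geq3$, any two chosen points are joined by a path which misses $A$ and whose $G$-length exceeds their $G$-distance by less than $\eta$. For small $\tau$, these finitely many paths miss the support of $\chi_\tau$. The claim follows.

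We have $\phi_\tau\circ\gamma_{ab}=c_{ab}$. So for small $\tau$ the $g$-length of $\gamma_{ab}$ is at most $\dist_Y(\phi(x_a),\phi(x_b))+2\eta$. Combined with the claim, this gives
\[
\dist_g(x,x')\leq\dist_Y(\phi(x),\phi(x'))+O(\eta).
\]
The matching lower bound holds because $\phi_\tau$ is $1$-Lipschitz and $O(\eta)$-close to $\phi$. This proves (1), provided $\eta$ was chosen small compared with $\eps$.

\step{4}{Volume.}
The last term of \eqref{eq-upper} has rank at most one. Hence the volume density of $g$ is at most $C_2/\tau$ times that of $G$. The support of $\chi_\tau$ has $G$-volume at most $C_3\tau^{d-1}$, so its $g$-volume tends to zero with $\tau$. The volume of its complement also tends to zero, because $h$ is degenerate. Thus $\vol(M,g)\to0$.

\step{5}{Counting paths.}
By \eqref{eq-count}, it remains to bound $m(x,z;r,R)$ for $R\geq r+3\rho$, independently of $x,z,r,R$ and of small $\tau$. By (1), $\diam(M,g)<4$. If $r\geq4$, then $B_R(x)=M$ is simply connected and $m=1$. So assume $r<4$.

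The set $F_i=\{\beta_i\geq1/(2d)\}$ is a compact subset of $U_i$. At each point some $\beta_i$ is at least $1/d$, and $g\geq\delta^2d\beta_i^2$. So every path of length at most $\delta/(2d)$ lies in some $F_i$. Cover each $F_i\cap F_j$ by finitely many coordinate balls in $U_i\cap U_j$, and mark a point in each ball. Let $N$ bound both the number of sets $U_i$ and the number of marked points.

Cut a path from $x$ to $z$ of length less than $r$ into $\ell=\lceil8d/\delta\rceil$ pieces, each lying in some $F_i$. At each cut, insert a detour to a marked point and back, inside a coordinate ball belonging to the two adjacent indices. The path becomes a concatenation of $\ell$ paths. Each has its endpoints among $x$, $z$ and the marked points, and lies in a set $U_i$ that meets $B_r(x)$. For such $i$ we have $W_i\subset B_R(x)$, since $\diam W_i<3\rho$ by (1). Paths in $U_i$ with given endpoints fall into at most $m_0$ homotopy classes in $W_i$. Therefore $m(x,z;r,R)\leq(m_0N^2)^\ell$, and (2) holds for small $\tau$.
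\end{proof}

\section{Two constructions of collapsing maps}\label{sec-construct}

We call a subset of $Y$ \emph{$\rho$-dense} if it meets every ball of radius $\rho$.

\subsection{Circle actions with dense fixed set}

\begin{lemma}\label{lem-action}
Let $d\geq4$. Suppose the circle acts smoothly on a closed manifold $M^d$, and freely outside a fixed submanifold of codimension four. Suppose that the orbit space is identified with $S^{d-1}$, and that the orbit map $\phi:M\to S^{d-1}$ carries the fixed set to a $\rho$-dense smooth submanifold $F$ of codimension three. Then $M$ is simply connected and $\phi$ is a $\rho$-collapse. Moreover, the metrics of Proposition \ref{prop-metric} have the following properties.
\begin{enumerate}
\item Every loop in $B_r(x)$ is contractible in $B_{r+2\rho}(x)$.
\item If $\phi$ is not null-homotopic, then $\UW_{d-2}(M)\geq1/2$.
\end{enumerate}
\end{lemma}

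\begin{proof}
Let $B\subset S^{d-1}$ be a ball of radius at least $\rho$, possibly the whole sphere. By general position, $B\setminus F$ is simply connected. So the fundamental group of the circle bundle $\phi^{-1}(B\setminus F)$ is generated by an orbit. This group surjects onto $\pi_1(\phi^{-1}B)$, again by general position. Since $B$ meets $F$, the orbit contracts in $\phi^{-1}B$ to a fixed point. Thus $\phi^{-1}B$ is simply connected. In particular $M$ is simply connected, and $\phi$ is a $\rho$-collapse with $K=Y$. Assertion (1) follows from the inclusions
\[
B_r(x)\subset\phi^{-1}B_{r+\rho}(\phi(x))\subset B_{r+2\rho}(x).
\]

Suppose $\UW_{d-2}(M)<1/2$. Lemma \ref{lem-contract} gives $\Phi':M\to\RR^d$ with $|\Phi'-\phi|\leq3/4$ whose image lies in finitely many linear hyperplanes. The map $\Phi'/|\Phi'|$ is homotopic to $\phi$ and is not surjective, so $\phi$ is null-homotopic. This proves (2).
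\end{proof}

\begin{prop}\label{prop-action}
Let $0<\rho\leq1$. There is an action as in Lemma \ref{lem-action}, with $\phi$ not null-homotopic,
\begin{enumerate}
\item on $S^d$, for every $d\geq5$;
\item on a closed $4$-manifold with $b_2\leq C\rho^{-3}$, where $C$ is universal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let the circle act on $S^d\subset\CC^2\times\RR^{d-3}$ by scalar multiplication on $\CC^2$. The orbit map is the $(d-3)$-fold suspension of the Hopf map, which is not null-homotopic. The image of the fixed set is a great sphere $S^{d-4}\subset S^{d-1}$, which is infinite. Compose the orbit map with a diffeomorphism of $S^{d-1}$ that takes finitely many points of this sphere onto a finite $\rho$-dense set.

(2) Choose a $\rho$-dense set $F\subset S^3$ of $2k\leq C\rho^{-3}$ points. There is a principal circle bundle over $S^3\setminus F$ with Euler number $+1$ on small spheres about $k$ of the points, and $-1$ about the others. Near each puncture it is modeled on the Hopf action on a punctured ball in $\CC^2$. Adding $2k$ fixed points gives a closed manifold $M$ and an orbit map $\phi:M\to S^3$. By Lemma \ref{lem-action}, $M$ is simply connected. Its Euler characteristic is $2k$, so $b_2(M)=2k-2$.

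Suppose $\phi$ is null-homotopic. After smoothing $\phi$ near the fixed points, choose a smooth null-homotopy $H$. For a generic $y\in S^3$ away from $F$, the preimage $H^{-1}(y)$ is a compact normally framed surface in $(M\setminus\phi^{-1}F)\times[0,1]$ with boundary $\phi^{-1}(y)$. The tangent bundle of $M\setminus\phi^{-1}F$ is trivialized by the generator of the action together with the horizontal lift of a frame on $S^3$. So the surface is stably framed, and its boundary is a circle with its Lie framing. This is impossible, since that circle is the nonzero element of $\Omega_1^{\mathrm{fr}}\cong\ZZ_2$.
\end{proof}

\subsection{Sums of Veronese decompositions}

Let $S$ be the set of traceless real symmetric $3\times3$ matrices whose eigenvalues $\lambda_1\geq\lambda_2\geq\lambda_3$ satisfy $\lambda_1-\lambda_3=1$. This is the unit sphere of a norm on $\RR^5$, so it is homeomorphic to $S^4$. Put $t=\lambda_1-\lambda_2\in[0,1]$. Up to a scalar matrix, an element of $S$ equals
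\[
tP_\ell-(1-t)P_{\ell'},
\]
where $P_\ell$ and $P_{\ell'}$ are the orthogonal projections onto perpendicular lines. The line $\ell$ is determined when $t>0$, and $\ell'$ is determined when $t<1$. Thus $S$ is the double mapping cylinder of the two circle bundles $(\ell,\ell')\mapsto\ell$ and $(\ell,\ell')\mapsto\ell'$ over $\RP^2$.

Let $K_1=(\RP^2\times[0,1])/(\RP^2\times\{0\})$, with boundary $\RP^2\times\{1\}$, and define $\psi_1:S\to K_1$ by $(\ell,\ell',t)\mapsto[\ell,t]$. This map has connected fibers and the following local structure.
\begin{enumerate}
\item[(i)] Over $\{0<t<1\}$ it is a circle bundle.
\item[(ii)] Near a boundary point it is modeled on the map $\RR^2\times\CC\to\RR^2\times[0,\infty)$, $(u,z)\mapsto(u,|z|)$, where $|z|=1-t$.
\item[(iii)] The preimage of a conical neighborhood $\{t<t_0\}$ of the vertex is a disk bundle over $\RP^2$, so its fundamental group is $\ZZ_2$.
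\end{enumerate}
Let $q_1:K_1\to D^3$ be the cone on the quotient map $\RP^2\to\RP^2/\RP^1=S^2$. Its fibers are points and circles. It identifies the complement of the cone on $\RP^1$ with the complement of a radius in $D^3$.

\begin{prop}\label{prop-veronese}
For every $\rho>0$ there is a $\rho$-collapse $\phi:S^4\to D^3$ for which the metrics of Proposition \ref{prop-metric} have $\UW_2\geq1/2$.
\end{prop}

\begin{proof}
Choose a finite $\rho$-dense subset of the interior of $D^3$, say with $N$ points. Take $N$ copies of $S\to K_1\to D^3$, and join the copies of $K_1$ in a row by boundary connected sums. For each sum, remove from the two adjacent copies a small round half-ball in a chart as in (ii), away from the cone on $\RP^1$, and identify the two hemispheres. These half-balls have round $4$-balls as preimages under $\psi_1$, and they are embedded by $q_1$. Performing the corresponding gluings in the source and the target, we get maps
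\[
S\#\cdots\#S\xrightarrow{\ \psi\ }K=K_1\natural\cdots\natural K_1\xrightarrow{\ q\ }D^3\natural\cdots\natural D^3 .
\]
The source is homeomorphic to $S^4$ and the target to $D^3$. Homeomorphisms suffice here, since Definition \ref{def-collapse} involves only continuous maps. The $N$ cone vertices have distinct images in the interior of the target. We choose the identification with $D^3$ so that these images form the given $\rho$-dense set. Both $\psi$ and $q$ are surjective with connected fibers, hence so is $\phi=q\circ\psi$. Properties (i)--(iii) persist for $\psi$.

We check the condition on fundamental groups at $k\in K$. If $k$ is a boundary point or a cone vertex, it follows from (ii) or (iii). Let $K^\circ$ be the set of all other points, and let $k\in K^\circ$. If $O$ is a small ball about $k$, then $\pi_1(\psi^{-1}O)$ is generated by the circle fiber. The open set $W=q^{-1}B_\rho(q(k))$ is connected and contains a cone vertex. Every point of $K$ has arbitrarily small neighborhoods that meet $K^\circ$ in a nonempty connected set, so $W\cap K^\circ$ is also connected. We can therefore move the fiber over $k$, inside $\psi^{-1}W$, to a fiber over a conical neighborhood of the vertex contained in $W$. By (iii), the fiber has order at most two in $\pi_1(\psi^{-1}W)$. Thus $\phi$ is a $\rho$-collapse.

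The surface $\Sigma=\psi^{-1}(\partial K)\subset S^4$ is a connected sum of $N$ projective planes. The map $\phi$ sends it onto $\partial D^3$ by collapsing $N$ disjoint circles, so this restriction has degree one modulo two. Suppose $\UW_2<1/2$. Lemma \ref{lem-contract} gives $\Phi':S^4\to\RR^3$ with $|\Phi'-\phi|\leq3/4$ whose image misses some point $y$ with $|y|<1/4$. The straight-line homotopy from $\phi|_\Sigma$ to $\Phi'|_\Sigma$ avoids $y$. Hence $\Phi'_*[\Sigma]\neq0$ in $H_2(\RR^3\setminus\{y\};\ZZ_2)$. This contradicts $H_2(S^4;\ZZ_2)=0$.
\end{proof}

\section{Width estimates in dimensions three and four}\label{sec-low}

In both dimensions we confine the obstruction to small width to a collection of balls of bounded radius, whose number is at most a Betti number. We then apply Corollary \ref{cor-exceptional}.

\subsection{Dimension three}

For $y\in\RR^2$, let $Q_r(y)=y+[-r,r]^2$.

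\begin{lemma}\label{lem-winding}
There is $\sigma_3>0$ with the following property. Let $M^3$ be closed with $\msc\geq\sigma_3$, and let $F:M\to\RR^2$ have $1$-Lipschitz coordinates. If $c$ is an integral $1$-boundary in $M$ such that $F(c)$ avoids $Q_5(y)$, then $F(c)$ has winding number zero about $y$.
\end{lemma}

\begin{proof}
Take $y=0$, and suppose the winding number is not zero. Let $M'$ be $M$ if $M$ is orientable, and its orientation cover otherwise. Lift $F$ to $M'$, and write the transfer of $c$ as $\partial T$. The winding number $D$ of $F(\partial T)$ is still nonzero.

Let $W\subset M'$ be the preimage of $(-5,5)^2$. The chain $T$ defines a locally finite $2$-cycle in $W$. Represent its Poincar\'e dual by a smooth map $\theta:W\to\RR/\ZZ$. If $\mu$ generates $H^2_c((-5,5)^2;\ZZ)$, then the proper map $(F,\theta)$ has degree
\[
\pm\langle F^*\mu\smile[\theta],[W]\rangle=\pm\langle F^*\mu,T\rangle=\pm D .
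\]
Let $\widehat W\to W$ be the pullback of $\RR\to\RR/\ZZ$, and let $\widehat\theta:\widehat W\to\RR$ be the lift of $\theta$. Choose $\Lambda>0$ with $|d\theta|\leq\Lambda$ on the compact set $F^{-1}Q_{9/2}(0)$. Then
\[
\Phi=(F,\widehat\theta/\Lambda):\widehat W\to(-5,5)^2\times\RR
\]
is proper of degree $\pm D$. Give the compact set $X=\Phi^{-1}([-3,3]^3)$ the metric $\min(\dist_{\widehat W},2)$.

Let $z\in X$ lie over $x\in M$. Since $F(B_2(x))\subset(-5,5)^2$, the unit ball about $z$ in $\widehat W$ lies in a connected cover of $B_2(x)$. Its volume is therefore at most $V(x;1,2)\leq V^3_1(\sigma_3)$. If $\sigma_3$ is a large enough universal constant, Theorem \ref{thm-content} gives $\UW_2(X)\leq1$.

Points of $X$ at distance less than $3/2$ have $\Phi$-images at $\ell^\infty$-distance at most $3/2$. Lemma \ref{lem-contract} gives a map $\Phi'$ on $X$ with $\|\Phi'-\Phi\|_\infty\leq3/2$ whose image misses some $w\in(-1,1)^3$. On the frontier of $\Phi^{-1}((-3,3)^3)$, the straight-line homotopy from $\Phi$ to $\Phi'$ avoids $w$. Homotopy invariance of the degree gives $D=0$, a contradiction.
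\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-three}]
Fix $p\in M$ and put $\varrho=\dist(p,\cdot)$. The open sets $\{|\varrho-k|<1\}$, $k\in\ZZ$, will be called bands. Call $x$ \emph{bad} if some path in a single band joins $x$ to a point at distance $100$ from $x$. Let $x_1,\dots,x_N$ be a maximal set of bad points at mutual distances at least $200$. We claim that $N\leq b_1(M)$.

Let $\gamma_i$ be such a path from $x_i$, stopped at the first point $x_i'$ at distance $100$. Let $\alpha_i,\alpha_i'$ be minimizing geodesics from $p$ to $x_i,x_i'$. If $N>b_1(M)$, then some nontrivial integer combination
\[
c=\sum_i n_i(\alpha_i+\gamma_i-\alpha_i')
\]
is a boundary. Discard the indices with $n_i=0$, and choose $j$ among the others to maximize $t=\varrho(x_j)$. Note that $t\geq49$, since $100\leq\varrho(x_j)+\varrho(x_j')\leq2t+2$. Put
\[
F=(u,w)=(t-\varrho,\ \dist(x_j,\cdot)),\qquad y=(20,50).
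\]

We have $u+w\geq98$ at $x_j'$ and on $\gamma_i$ for $i\neq j$. The function $u+w$ does not decrease as one moves toward $p$ along a minimizing geodesic. So $u+w\geq98$ on all the paths making up $c$, other than $\alpha_j$ and $\gamma_j$. On $\gamma_j$ we have $|u|\leq2$. Finally, $F(\alpha_j)$ is the segment from $(t,t)$ to $(0,0)$. Hence $F(c)$ avoids $Q_5(y)$, and it meets the ray pointing down from $y$ only in one transverse crossing by $F(\alpha_j)$. Its winding number is $\pm n_j\neq0$, contrary to Lemma \ref{lem-winding}. This proves the claim.

The components of the bands form an open cover of multiplicity at most two. Every point of a component of diameter greater than $200$ is bad. Replace each such component by small open subsets that cover it, and pass to a finite subcover. With a subordinate partition of unity $\{\beta_i\}$ and a point $z_i$ in each member, put $G=\sum\beta_i\,\iota(z_i)$. Then $\|G-\iota\|\leq200$. Outside the $N$ balls $B_{200}(x_i)$ there are no bad points, so there $G$ takes values in finitely many segments. Corollary \ref{cor-exceptional} completes the proof.
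\end{proof}

\subsection{Dimension four}

All chains and cochains in this subsection have integer coefficients. We first recall Whitehead's description of $\pi_3$ \cite{Whi50}.

Let $P$ be a finite simply connected $2$-complex and $Z=H_2(P)$. Then $P$ is homotopy equivalent to a wedge of $2$-spheres. Embed it in $E=K(Z,2)$ by attaching cells of dimension at least four. The Hurewicz theorem gives
\[
\pi_3(P)\cong\pi_4(E,P)\cong H_4(E,P)\cong H_4(E).
\]
The ring $H^*(E)$ is polynomial on $\operatorname{Hom}(Z,\ZZ)$. Evaluating cup products thus gives a natural isomorphism
\begin{equation}\label{eq-gamma}
\pi_3(P)\cong\Gamma(Z):=\{\text{symmetric tensors in }Z\otimes Z\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-four}(1)]
Orient $M$. If $v_4$ is small, Theorem \ref{thm-content} gives a finite open cover $\{U_v\}$ of multiplicity at most four by sets of diameter less than $1/100$. Let $K$ be its nerve, so $\dim K\leq3$. Let $\Delta$ be the full simplex on the vertices of $K$, let $P$ be the $2$-skeleton of $\Delta$, and put $L=P\cup K$ and $Z=H_2(P)\subset C_2(P)$. Triangulate $M$ so finely that the closed star of each vertex lies in some $U_v$. Choosing such a $v$ for each vertex defines a simplicial map $f:M\to K$.

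Assign to each vertex $v$ of $\Delta$ a position $x_v\in U_v$. A subset, chain or cochain of $M$ or $\Delta$ is \emph{near} $x\in M$ if the vertices of all simplices it involves lie within a universally bounded distance of $x$. A map, homotopy or homomorphism is \emph{local} if it sends every simplex to something near that simplex. Sums of chains near $x$ are again near $x$, however many terms they have.

We write $P_x\subset L_x$ for the full subcomplexes of $P$ and $L$ on the vertices in a ball about $x$, and we put $Z_x=H_2(P_x)\subset Z$. The radius of this ball is a universal constant, at least $1$, which we increase finitely many times during the proof. Each $P_x$ is the $2$-skeleton of a simplex, so it is simply connected. By \eqref{eq-gamma}, $\pi_3(P_x)=\Gamma(Z_x)$ injects into $\pi_3(P)=\Gamma(Z)$.

\step{1}{Compressing the $3$-skeleton.}
Let $\kappa$ be a $3$-simplex of $K$ with a vertex $v$, and let $\kappa^*$ be the dual cochain. Then $f^*\kappa^*$ is a cocycle supported in $U_v$. By Poincar\'e duality and local acyclicity, the map $H^3_c(B_1(x_v))\to H^3_c(B_2(x_v))$ is zero. Hence $f^*\kappa^*$ is the coboundary of a simplicial $2$-cochain $a_\kappa$ supported in $B_3(x_v)$. Thus $a=\sum_\kappa a_\kappa(\cdot)\,\kappa$ is a local homomorphism $C_2(M)\to C_3(K)$ with
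\[
f_\#=a\partial\quad\text{on }C_3(M).
\]

The relative Hurewicz theorem gives $\pi_3(L_x,P_x)=C_3(L_x)$. We may therefore deform $f$ locally on each triangle of $M$, relative to its boundary, to another map into $P$, so that the track of the deformation represents the value of $a$ on that triangle. With the appropriate sign, the obstruction to pushing a $3$-simplex into $P_x$ becomes the value of $f_\#-a\partial=0$. We obtain a local cellular map
\[
u:M^{(3)}\to P
\]
which is locally homotopic in $L$ to $f|_{M^{(3)}}$.

Give each $4$-simplex $\tau$ the orientation of $M$, and let $o(\tau)=[u|_{\partial\tau}]\in\Gamma(Z_x)$, where $x\in\tau$. Since $f$ extends over $\tau$,
\begin{equation}\label{eq-dies}
o(\tau)\ \text{maps to zero in}\ \pi_3(L_x).
\end{equation}

Orient and order the triangles $e$ of $P$. For $\omega\in\Gamma(Z)$, write
\[
\omega=\sum_e e\otimes\omega^e=\sum_{e,e'}\omega^{ee'}\,e\otimes e',\qquad \omega^e\in Z .
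\]
The cochain $\xi_e=e^*\circ u_\#$ is a $2$-cocycle on $M$, because $P$ has no $3$-cells. It is supported near each vertex of $e$. Put $\Omega=\sum_\tau o(\tau)$. The map $u$ extends to $M\to K(Z,2)$, and this extension sends $[M]$ to the class corresponding to $\Omega$. By the definition of \eqref{eq-gamma},
\begin{equation}\label{eq-total}
\Omega^{ee'}=\langle\xi_e\smile\xi_{e'},[M]\rangle .
\end{equation}

\step{2}{A local map onto cycles.}
Define a local chain map $s:C_{\leq2}(K)\to C_{\leq2}(M)$ as follows. Send $v$ to a vertex of a simplex containing $x_v$. Send an edge $vv'$ to an edge path that stays within $1/10$ of $x_v$. The boundary of a triangle then goes to a loop in a unit ball, and we fill this loop using local acyclicity.

The chain map $u_\#s$ and the inclusion $C_{\leq2}(K)\to C_*(P)$ are local, and they preserve augmentations. Each $P_x$ is connected and has $H_1=0$. So there are local homomorphisms $h_i:C_i(K)\to C_{i+1}(P)$, $i=0,1$, with
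\[
1-u_\#s=\partial h_0\ \text{ on }C_0(K),\qquad 1-u_\#s=\partial h_1+h_0\partial\ \text{ on }C_1(K).
\]
Define $Q=1-u_\#s-h_1\partial$ on the triangles of $K$, and $Q=0$ on the other triangles of $P$. Then $\partial Q=0$, so $Q:C_2(P)\to Z$ is a local homomorphism. For a $3$-simplex $\kappa$ of $K$, the chain $s\partial\kappa$ is a $2$-cycle of $M$ near $\kappa$, and
\begin{equation}\label{eq-defect}
(1-Q)\partial\kappa=u_\#s\partial\kappa=\sum_e\langle\xi_e,s\partial\kappa\rangle\,e .
\end{equation}

\step{3}{The bad points.}
Each $\xi_e$ is Poincar\'e dual to a $2$-cycle near $e$. So the coefficients in \eqref{eq-total} and \eqref{eq-defect} are intersection numbers of cycles whose supports have diameter less than a universal constant $R_0$. Call $x\in M$ \emph{bad} if $B_{R_0}(x)$ contains two $2$-cycles with nonzero intersection number. Cycles with nonzero intersection number must meet. Therefore:
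\begin{enumerate}
\item[(a)] $(1-Q)\partial\kappa=0$ unless $\kappa$ is near a bad point;
\item[(b)] $\Omega^e=0$ unless $e$ is near a bad point.
\end{enumerate}
Let $x_1,\dots,x_N$ be a maximal set of bad points at mutual distances at least $2R_0$, with corresponding cycles $c_i,c_i'$. The matrix $(c_i\cdot c_j')$ is diagonal and nonsingular, so $N\leq b_2(M)$. Every bad point is near one of the $x_i$.

Suppose $\tau$ is not near a bad point, and let $x\in\tau$. Since $P_x$ is homotopy equivalent to a wedge of $2$-spheres, the homomorphism $1-Q:Z_x\to Z$ is induced by a map $P_x\to P$. By (a), this map extends over the $3$-cells of $L_x$. Now \eqref{eq-dies} and the naturality of \eqref{eq-gamma} give
\begin{equation}\label{eq-vanish}
\big((1-Q)\otimes(1-Q)\big)\,o(\tau)=0 .
\end{equation}

\step{4}{Cancelling the remaining obstruction.}
Write $[z,z']=z\otimes z'+z'\otimes z$. For each triangle $e$, define a homomorphism $\Theta_e:\Gamma(Z)\to\Gamma(Z)$ by
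\[
\Theta_e(\omega)=[Qe,\omega^e]-\omega^{ee}\,Qe\otimes Qe-\sum_{e'>e}\omega^{ee'}\,[Qe,Qe'] .
\]
It is zero unless $e$ lies in $K$, and $\Theta_e(\omega)=0$ whenever $\omega^e=0$. Summing over $e$ gives $Q\otimes1+1\otimes Q-Q\otimes Q$. That is,
\begin{equation}\label{eq-split}
\omega=\big((1-Q)\otimes(1-Q)\big)\,\omega+\sum_e\Theta_e(\omega).
\end{equation}
If $x\in\tau$, then $\Theta_e(o(\tau))$ lies in $\Gamma(Z_x)$, and it vanishes unless $e$ is near $x$.

Suppose two $4$-simplices share a $3$-face containing $x$. Changing $u$ inside that face by an element of $\pi_3(P_x)$ subtracts this element from one of the two obstructions and adds it to the other. For each triangle $e$ of $K$, fix a $4$-simplex $\tau_e$ near $e$. Whenever $\Theta_e(o(\tau))\neq0$, join $\tau$ to $\tau_e$ by a path of bounded length in general position. By changing $u$ on the $3$-faces that this path crosses, transfer $\Theta_e(o(\tau))$ from $\tau$ to $\tau_e$. All changes made on a given face lie in $\pi_3(P_x)$ for a point $x$ of that face, so the resulting map $u'$ is still local. By \eqref{eq-split} and the linearity of $\Theta_e$, its obstruction on $\tau$ is
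\[
o'(\tau)=\big((1-Q)\otimes(1-Q)\big)\,o(\tau)+\sum_{e\,:\,\tau_e=\tau}\Theta_e(\Omega).
\]
By \eqref{eq-vanish} and (b), this vanishes unless $\tau$ is near a bad point.

Since $\pi_3(P_x)\to\pi_3(P)$ is injective, $u'$ extends to a local map into $P$ over every $4$-simplex with $o'(\tau)=0$. Over the others, extend it to a local map into $\Delta$ by coning. Compose with the affine map $\Delta\to L^\infty(M)$ given by $v\mapsto\iota(x_v)$. The resulting map lies within a universal distance of $\iota$. It sends the complement of $N\leq b_2(M)$ balls of universal radius into finitely many triangles. Corollary \ref{cor-exceptional} completes the proof.
\end{proof}

\section{Main theorems}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-sphere}]
Choose $\rho\leq\min(1,\eps/(6n))$. Take the $\rho$-collapse of Proposition \ref{prop-veronese} if $d=4$, and that of Proposition \ref{prop-action}(1) if $d\geq5$. Apply Proposition \ref{prop-metric} with an error at most $\eps/(2n)^d$. The resulting metric has diameter at most $\pi+1/4$. It has $\UW_{d-2}\geq1/2$, by Proposition \ref{prop-veronese} or Lemma \ref{lem-action}(2). Multiplying all lengths by $2n$ gives the required metric. The assertion about loops is Lemma \ref{lem-action}(1).
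\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-four}(2)]
Take the manifold of Proposition \ref{prop-action}(2) with $\rho=1/(6n)$. Apply Proposition \ref{prop-metric} with an arbitrarily small error, and multiply lengths by $2n$. Lemma \ref{lem-action} gives local acyclicity and $\UW_2\geq n$.
\end{proof}

To prove Theorem \ref{thm-every}, we take the connected sum of $M$ with a sphere from Theorem \ref{thm-sphere}. An ordinary thin neck does not suffice. A point of the neck at distance $a$ from $y\in M$ would require a bound on $V(y;1-a,2-a)$, which the hypothesis does not supply. We therefore attach the neck along a very dense arc.

\begin{proof}[Proof of Theorem \ref{thm-every}]
Fix $v$ with $V^d_1(\sigma)<v<V^d_1(\sigma')$. Balls of radius less than $2$ about a lift of $y$ are relatively compact in the universal cover of $B_2(y)$, and these covers have a common lower Ricci bound. By the Bishop--Gromov inequality, $V(y;1/\lambda,2)\leq v$ for all $y$ if $\lambda<1$ is close to $1$. After multiplying lengths by $\lambda$, we may therefore assume that the metric $g$ of $M$ satisfies
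\begin{equation}\label{eq-room}
V_M(y;1,2-5\nu)\leq v\qquad\text{for all }y\in M,
\end{equation}
for some $0<\nu<1/10$. Let $S$ be a sphere from Theorem \ref{thm-sphere} with $\UW_{d-2}(S)\geq2n$ and $\eps<\min(v,1/2)$. Fix $p\in S$.

\step{1}{A singular model.}
Choose a smooth embedded arc $T\subset M$ that meets every $\nu$-ball. Let $\varphi:[0,4]\to[0,1]$ be smooth, equal to $1$ on $[0,1]$, and with zero set $[1+\nu,4]$. Give $T\times[0,4]$ the tensor $\varphi(t)^2g|_T+dt^2$, and let $J$ be the associated length space. It is a cone over $T$ with apex at height $1+\nu$, followed by a segment. Form the length space
\[
X=M\cup J\cup S
\]
by gluing $T\times\{0\}$ to $T$, and the far end of the segment to $p$. Topologically, $X$ is a compact polyhedron. Give it the measure that is Riemannian volume on $M$ and $S$ and zero on $J$. Define $m_X$ by counting paths as before, and define $V_X$ by \eqref{eq-count}. We claim that
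\begin{equation}\label{eq-model}
V_X(x;1,2-\nu)\leq v\qquad\text{for all }x\in X .
\end{equation}
Only paths ending in $M$ or $S$ contribute. Since $\dist(M,S)=4$, at most one of these two pieces is reached from a given $x$.

Suppose $x$ lies at height $a\in[0,1)$ above $y\in M$, where $a=0$ means $x=y$. A path of length less than $1$ from $x$ to $z\in M$ stays at height less than $1$. Its vertical projection is thus a path in $M$ from $y$ to $z$ of length less than $1$. At each point of the path, the height is at most the remaining length, so the vertical homotopy stays in $B_1(x)$. Next, let $z'\in M$ satisfy $\dist_M(y,z')<2-5\nu$. Travelling to $z'$ through $y$, or through the apex, gives
\[
\dist_X(x,z')<a+2-5\nu,\qquad \dist_X(x,z')<(1+\nu-a)+(1+\nu)+\nu .
\]
The average of these bounds is $2-\nu$. So the $(2-5\nu)$-ball about $y$ in $M$ lies in the $(2-\nu)$-ball about $x$ in $X$. It follows that $m_X(x,z;1,2-\nu)\leq m_M(y,z;1,2-5\nu)$, and \eqref{eq-model} follows from \eqref{eq-room}.

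Suppose instead that $x$ is at distance $a\in[0,1)$ from $S$, with nearest point $y\in S$. Retracting the segment to $p$ gives $V_X(x;1,2-\nu)\leq V_S(y;1-a,2-\nu-a)\leq\eps$. This proves \eqref{eq-model}.

We also note that $m_X(x,z;1,2-\nu)$ is bounded by a constant $m_1$. Indeed, the $1$-Lipschitz paths $[0,1]\to X$ form a compact set in the uniform metric. In a compact polyhedron, sufficiently close paths with the same endpoints are joined by a homotopy that fixes the endpoints and has tracks of diameter less than $1/2$.

\step{2}{Resolving the model.}
Choose a chart in which $T=[-1,1]\times\{0\}\subset\RR\times\RR^{d-1}$. The smooth map
\[
S^{d-1}\times[0,\infty)\to\RR^d,\qquad ((\theta_1,\theta'),u)\mapsto(\theta_1\cosh u,\ \theta'\sinh u),
\]
restricts to a diffeomorphism from $\{u>0\}$ onto the complement of $T$. It compactifies $M\setminus T$ to a manifold $N_1$ with boundary $S^{d-1}$, diffeomorphic to the complement of a ball in $M$. Polar coordinates likewise compactify $S\setminus\{p\}$ to a disk $N_2$. The manifold
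\[
N=N_1\cup\big(S^{d-1}\times[0,4]\big)\cup N_2
\]
is the connected sum $M\#S^d$, so it is diffeomorphic to $M$. Let $\pi:N\to X$ be the natural map on $N_1$ and $N_2$, and let $\pi(\theta,t)=(\theta_1,t)\in J$ on the cylinder.

The fibers of $\pi$ are points and spheres of dimension $d-2$ or $d-1$. They are simply connected because $d\geq4$. By Smale's theorem \cite{Sma57}, a proper surjection of connected locally finite polyhedra, whose fibers are connected and simply connected polyhedra, induces an isomorphism on $\pi_1$. Hence
\begin{equation}\label{eq-smale}
\pi_1(\pi^{-1}B)\cong\pi_1(B)\qquad\text{for every ball }B\subset X .
\end{equation}

Near the two junctions, reparametrize the collar coordinates on both sides by smooth increasing homeomorphisms that are flat at the junction. The metrics of $M$, $J$ and $S$ then pull back to a smooth positive semidefinite tensor $h$ on $N$. Put $g_\tau=h+\tau^2g_0$, where $g_0$ is any metric on $N$. The map $\pi$ does not increase $g_\tau$-lengths.

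As $\tau\to0$, the distance functions of $g_\tau$ decrease to the length pseudometric of $h$. The convergence is uniform, by equicontinuity. This pseudometric is the pullback of $\dist_X$. To see this, note that the fibers of $\pi$ have $h$-diameter zero, and that paths in $J$ lift along a meridian of $S^{d-1}$. Paths in $M\setminus T$ and $S\setminus\{p\}$ lift as well, and by general position and continuity they account for all distances in $M$ and $S$.

Finally, the volume densities of $g_\tau$ converge uniformly to that of $h$. The latter vanishes on the cylinder, and it pushes forward to the measure on $X$.

\step{3}{Conclusion.}
For small $\tau$, we have $\pi^{-1}B_{2-\nu}(\pi(x))\subset B_2(x)$ for all $x\in N$. By \eqref{eq-smale},
\[
m_N(x,z;1,2)\leq m_X(\pi(x),\pi(z);1,2-\nu)\leq m_1 .
\]
Integrating and using \eqref{eq-model}, we get $V_N(x;1,2)\leq v+o(1)$ as $\tau\to0$, uniformly in $x$. So $g_\tau$ has $\msc\geq\sigma'$ for small $\tau$.

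For the width we argue as in \cite[Theorem 1]{BI26}. Let $b:N\to S$ be $\pi$ followed by the collapse of $M\cup J$ to $p$. This map is $1$-Lipschitz, and it is one-to-one over $S\setminus\{p\}$. Take a finite open cover of $N$ of multiplicity at most $d-1$ by sets of diameter less than $w$, and merge all members that meet $b^{-1}(p)$ into one. The images form an open cover of $S$ of multiplicity at most $d-1$ by sets of diameter less than $2w$. Therefore $\UW_{d-2}(N,g_\tau)\geq\frac12\UW_{d-2}(S)\geq n$.
\end{proof}

\end{document}
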